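\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}

\begin{document}

\begin{center}
{\large\bf A Second Positron Line Distinguishes Latticized from Continuous Universal Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Kaluza--Klein dark matter in a latticized universal dimension with an exact Kaluza--Klein parity and any odd number $N+1\geq3$ of sites. At tree level, annihilation produces two positron lines. One is the known line at the dark matter mass $m$. The other recoils against a second-level lepton and lies at $m\sin^2\{\pi/[2(N+1)]\}$ for degenerate levels, so that the two energies determine both $N$ and the compactification radius. We obtain the rate in closed form, including mass splittings. For the usual quadratic energy losses, the second line, when open, gives a step in the flux at least $9/2$ times as high as the first. In a continuous universal dimension with the same line energies, we prove that this ratio is at most $7/5$. The bound is sharp, and holds for arbitrary warping, universal boundary kinetic terms, and mass splittings up to $22\,\%$. The positron flux alone can therefore, in principle, tell the lattice from the continuum.
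\end{abstract}

\section{Introduction}

About a quarter of the energy density of the Universe is dark matter of unknown nature \cite{Planck}. In models with universal extra dimensions \cite{ACD}, a natural candidate is the first Kaluza--Klein (KK) mode $B_1$ of the hypercharge gauge boson, which is protected from decay by KK parity \cite{ST,CFM}. Its annihilation into $e^+e^-$ has no helicity suppression and leaves a sharp edge in the cosmic positron spectrum \cite{CFM,positrons}.

An extra dimension can also emerge from a four-dimensional chain of gauge groups \cite{decon,latticeSM}. H\"allgren and Ohlsson \cite{HO} asked whether positrons could reveal such a lattice. They calculated the flux from $B_1B_1\to e^+e^-$ and found it identical to that of a continuum model with a larger radius. They concluded that a different kind of experiment would be needed. A second model in their paper avoided this degeneracy but violated KK parity. H\"allgren later pointed out that the first model also violates KK parity, in loop-induced decays, so that a lattice with few sites might have no dark matter candidate \cite{H}. These results leave open whether a lattice can have both stable dark matter and a positron signal of its own.

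We show that it can. Placing the chiral matter on the central site makes KK parity exact without changing the spectrum. Since the second lattice level is lighter than twice the first, the process
\begin{equation}
B_1B_1\to e^+\,e_2^-
\end{equation}
can then occur at rest. We calculate its rate for every allowed $N$. Curved continuum models can also have a light second level, so we go on to bound the rate in all of them, assuming universality and moderate mass splittings. The lattice violates this bound, by a factor that grows like $N^2$.

Several ingredients have precedents. Gamma-ray lines that recoil against a heavy state were proposed for two universal dimensions in Ref.~\cite{forest}, and have been studied in a three-site model of spin-1 dark matter \cite{spin1}. The latter model has an exchange symmetry with the standard model (SM) fermions on the central site. A parity-symmetric three-site $U(1)$ model with fermion partners appears in Ref.~\cite{NS}. In the flat five-dimensional model, the known gamma-ray lines recoil against SM particles \cite{lines5}, while the second level matters as a resonance and in coannihilation final states \cite{level2}. Our continuum bound uses a sum rule of Cs\'aki {\it et al.}~\cite{sumrule}. To our knowledge, the second positron line, its rate, and the separation between lattice and continuum are new.

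In Sec.~\ref{sec:model}, we construct the model. In Sec.~\ref{sec:indirect}, we calculate the two lines and the steps they produce in the flux. The continuum bound is proved in Sec.~\ref{sec:cont}, and Sec.~\ref{sec:sum} contains our conclusions. Lattice sums and spin sums are collected in two appendices.

\section{Latticized Universal Dimensions}\label{sec:model}

We take one copy of $SU(3)\times SU(2)\times U(1)$ on each site $j=0,\ldots,N$. The link $\ell=1,\ldots,N$ joins the sites $\ell-1$ and $\ell$ and carries non-linear sigma model fields $U_\ell$, which break the gauge group to its diagonal subgroup. Each site has a Higgs doublet, and all couplings are uniform along the chain. As in Ref.~\cite{HO}, we neglect electroweak symmetry breaking and calculate annihilation at tree level. Throughout, we use
\begin{equation}
\theta=\frac{\pi}{2(N+1)}.
\end{equation}

\subsection{Gauge Sector}

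In the unitary gauge $U_\ell=1$, the hypercharge fields have the Lagrangian
\begin{equation}
\mathcal L_{\rm gauge}=-\frac14\sum_{j=0}^NF_{j\mu\nu}F_j^{\mu\nu}
+\frac{M_g^2}{2}\sum_{\ell=1}^N(A_{\ell-1}-A_\ell)^2 .
\end{equation}
The mass eigenstates are defined by $A_j=\sum_{n=0}^Na_{jn}B_n$, with
\begin{equation}
a_{j0}=\frac1{\sqrt{N+1}},\qquad
a_{jn}=\sqrt{\frac2{N+1}}\cos[(2j+1)n\theta]\quad(n\geq1).
\end{equation}
Their masses are $m_n=2M_g\sin n\theta$. The SM coupling is $g_Y=\tilde g_Y/\sqrt{N+1}$, where $\tilde g_Y$ is the site coupling, and the radius is defined by $1/R=2\theta M_g$. We write $m\equiv m_1$.

\subsection{Fermionic Sector}

\subsubsection{Fermions}

For each SM multiplet, we put a Weyl fermion $\psi_j$ of the SM chirality on every site. Every site except one, $j_0$, also carries a mirror fermion with the same charges and the opposite chirality. We label the mirror fermions by the links, so that $\chi_\ell$ lives on the site
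\begin{equation}
s(\ell)=\begin{cases}\ell-1,&\ell\leq j_0,\\ \ell,&\ell>j_0.\end{cases}
\end{equation}
The kinetic terms are canonical, and the mass terms are
\begin{equation}\label{eq:mass}
\mathcal L_{\rm mass}=-M_f\sum_{\ell\leq j_0}\bar\chi_\ell(\psi_{\ell-1}-U_\ell\psi_\ell)
-M_f\sum_{\ell>j_0}\bar\chi_\ell(U_\ell^\dagger\psi_{\ell-1}-\psi_\ell)+{\rm h.c.},
\end{equation}
where $U_\ell$ is taken in the representation of the multiplet. The site $j_0$ carries three SM generations and all other sites are vector-like, so the gauge anomalies cancel site by site. The first model of Ref.~\cite{HO} corresponds to $j_0=0$.

In the unitary gauge, the mass matrix does not depend on $j_0$. It is diagonalized by
\begin{equation}
\psi_j=\sum_{n=0}^Na_{jn}\tilde\psi_n,\qquad
\chi_\ell=\sum_{n=1}^Nb_{\ell n}\tilde\chi_n,\qquad
b_{\ell n}=\sqrt{\frac2{N+1}}\sin2\ell n\theta,
\end{equation}
see Appendix~\ref{app:sums}. This gives a chiral zeroth mode and Dirac fermions of mass
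\begin{equation}
M_n=r\,m_n,\qquad r=M_f/M_g .
\end{equation}
We take $r\geq1$, where the degenerate case $r=1$ of Ref.~\cite{HO} is understood as a limit from above. The link scales of the non-abelian and Higgs sectors are independent parameters. We choose them so that $B_1$ is the lightest first-level state.

\subsubsection{Kaluza--Klein Parity}

Let $N$ be even and $j_0=N/2$. Consider the reflection that exchanges the gauge and Higgs fields of the sites $j$ and $N-j$, together with
\begin{equation}
\psi_j\to\psi_{N-j},\qquad \chi_\ell\to-\chi_{N+1-\ell},\qquad U_\ell\to U^\dagger_{N+1-\ell}.
\end{equation}
It preserves the kinetic terms, because $s(N+1-\ell)=N-s(\ell)$, and it exchanges the two sums in Eq.~(\ref{eq:mass}). After a sign redefinition of the $\chi_\ell$ on one half of the chain, it simply exchanges two identical vector-like sectors, so it has no anomaly. Since
\begin{equation}
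a_{N-j,n}=(-1)^na_{jn},\qquad b_{N+1-\ell,n}=-(-1)^nb_{\ell n},
\end{equation}
level $n$ has parity $(-1)^n$. Thus, $B_1$ is exactly stable.

The restriction to even $N$ is necessary whenever each fermion is charged under a single site. Indeed, the reflection requires the same net number of generations on the sites $j$ and $N-j$. For odd $N$, the total would be even, and could not be three.

The choice of $j_0$ is also essential. The fermions contribute $\frac{20}{3}(2-\delta_{jj_0})$ to the one-loop beta function coefficient of $U(1)_j$. Projecting the resulting kinetic terms on $a_{j0}a_{j1}$, we find a mixing $-\frac{\epsilon}{2}B_0^{\mu\nu}B_{1\mu\nu}$ \cite{Holdom} whose dependence on the cutoff $\Lambda$ is
\begin{equation}
\delta\epsilon=-\frac{5\sqrt2\,g_Y^2}{6\pi^2}\cos[(2j_0+1)\theta]\,\ln\frac{\Lambda}{\mu}.
\end{equation}
This operator lets $B_1$ decay into SM fermions. Its coefficient vanishes only for $j_0=N/2$, and for $j_0=0$ it does not decrease with $N$. From now on, we take $N\geq2$ even and $j_0=N/2$.

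\subsubsection{Fermion Gauge Boson Couplings}

Let $g=g_YY/2$, with $Y=-1$ for the lepton doublet and $Y=-2$ for the singlet. The kinetic terms contain
\begin{equation}\label{eq:vertex}
\mathcal L_{ffB}=gB_{1\mu}\sum_{n\ \rm even}\left(c_n\,\bar{\tilde\psi}_n\gamma^\mu\tilde\psi_1
+d_n\,\bar{\tilde\chi}_n\gamma^\mu\tilde\chi_1\right)+{\rm h.c.},
\end{equation}
where $d_0=0$ and
\begin{equation}\label{eq:cd}
c_n=\sqrt{N+1}\sum_ja_{j1}^2a_{jn},\qquad
d_n=\sqrt{N+1}\sum_\ell a_{s(\ell)1}b_{\ell1}b_{\ell n}.
\end{equation}
Since $a_{j0}$ is constant, orthogonality implies that $B_1$ connects the zeroth mode to the first level only. In Appendix~\ref{app:sums}, we show that
\begin{equation}\label{eq:values}
c_0=1,\qquad c_2=\frac1{\sqrt2},\qquad d_2=\frac{\cos\theta+\eta\sin\theta}{\sqrt2},
\end{equation}
where
\begin{equation}\label{eq:eta}
\eta=\frac{2\cot\theta+\tan2\theta}{N+1}\geq\frac4\pi .
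\end{equation}

\section{Indirect Detection of Kaluza--Klein Dark Matter}\label{sec:indirect}

\subsection{Annihilation of Gauge Bosons}\label{sec:ann}

We first calculate $B_1B_1\to e^+e_n^-$ for one multiplet and general couplings $c_n$ and $d_n$, so that the result also applies in Sec.~\ref{sec:cont}. In the limit of small relative velocity $v$, both bosons have the momentum $p=(m,\mathbf 0)$. The positron has the momentum $k=E(1,\hat{\mathbf z})$, and the recoiling lepton has $q=2p-k$. The condition $q^2=M_n^2$ gives
\begin{equation}\label{eq:x}
x\equiv\frac Em=1-\frac{M_n^2}{4m^2}.
\end{equation}

There is no cubic boson vertex with two $B_1$ legs. Hence, the only diagrams are the $t$- and $u$-channel exchanges of $e_1$. Both carry the momentum $Q=p-k=(q-k)/2$, and
\begin{equation}\label{eq:den}
M_1^2-Q^2=m^2(r^2-1+2x).
\end{equation}
Let $P$ project on the chirality of the zeroth mode. Up to a phase, the amplitude is
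\begin{equation}\label{eq:amp}
\mathcal M=\frac{g^2}{M_1^2-Q^2}\,\bar u(q)\Big[c_n\big(\slashed\epsilon_2\slashed Q\slashed\epsilon_1
+\slashed\epsilon_1\slashed Q\slashed\epsilon_2\big)+2d_nM_1\,\epsilon_1\!\cdot\!\epsilon_2\Big]Pv(k).
\end{equation}
The spin sums in Appendix~\ref{app:spin} yield
\begin{equation}\label{eq:master}
\sigma_nv=\frac{g^4x^2}{18\pi m^2}\,
\frac{2\Delta_n^2+\big(\Delta_n+2c_nx\sqrt{1-x}\big)^2+4c_n^2x^2}{(r^2-1+2x)^2},
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta_n=\frac{2d_nM_1-c_nM_n}{2m}.
\end{equation}

For $n=0$, we have $x=1$ and $\Delta_0=0$. The primary line therefore has the rate
\begin{equation}\label{eq:primary}
\sigma_0v=\frac{2g^4}{9\pi m^2(1+r^2)^2}.
\end{equation}
At $r=1$, this is $g_Y^4Y^4/(288\pi m^2)$, in agreement with Refs.~\cite{ST,CFM,HO}. It does not depend on $N$, which is the degeneracy found in Ref.~\cite{HO}.

For $n=2$, we have $M_2=2rm\cos\theta$. Thus, for $r<1/\cos\theta$ there is a secondary line at
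\begin{equation}\label{eq:line}
\boxed{\;x=1-r^2\cos^2\theta\;\leq\;\sin^2\theta\;\leq\;\tfrac14\;}
\end{equation}
There are no further lines. Odd $n$ is forbidden by parity, and for $N\geq4$ the higher even levels have $M_n\geq M_4=4rm\cos\theta\cos2\theta>2m$.

We measure the strength of a secondary line by
\begin{equation}\label{eq:Hdef}
H=\frac{\sigma_n}{x^2\sigma_0}.
\end{equation}
The coupling $g$ cancels, so for a common $r$ this ratio is unchanged when the doublet and singlet are added. From Eq.~(\ref{eq:values}), we find $\Delta_2=r\eta\sin\theta/\sqrt2$. Using also $r^2-1+2x=1-r^2\cos2\theta$, we obtain
\begin{equation}\label{eq:Hlat}
\boxed{\;H_{\rm lat}=\frac{(1+r^2)^2\left[2r^2\eta^2\sin^2\theta+r^2(\eta\sin\theta+2x\cos\theta)^2+4x^2\right]}
{8\,(1-r^2\cos2\theta)^2}\;}
\end{equation}

This has a lower bound that is independent of $r$. The square bracket is at least $3\eta^2\sin^2\theta$. Moreover, $(1+r^2)^2\geq4$ and $0<1-r^2\cos2\theta\leq2\sin^2\theta$. Together with Eq.~(\ref{eq:eta}), these inequalities give
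\begin{equation}\label{eq:growth}
H_{\rm lat}\geq\frac{3\eta^2}{8\sin^2\theta}\geq\frac{24}{\pi^4}(N+1)^2.
\end{equation}
For $N=2$, we have $\eta=\sqrt3$ and the middle expression equals $9/2$. For $N\geq4$, the last expression exceeds $6$. Hence, whenever the secondary line is open,
\begin{equation}\label{eq:lower}
H_{\rm lat}\geq\frac92 .
\end{equation}

For degenerate levels, the results simplify to
\begin{equation}\label{eq:deg}
x=\sin^2\theta,\qquad
\frac{\sigma_2}{\sigma_0}=\frac{\sin^2\theta}{8}\left[2\eta^2+(\eta+\sin2\theta)^2+4\sin^2\theta\right].
\end{equation}
For three sites, $\sigma_2/\sigma_0=55/128$, so the new channel is comparable to the known one. Further values are given in Table~\ref{tab}. For large $N$, the line moves to zero energy and $\sigma_2/\sigma_0\simeq3/[2(N+1)^2]$, which recovers the flat continuum model.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
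\hline
$N$&$x$&$\sigma_2/\sigma_0$&$H_{\rm lat}$&Continuum bound on $H$&Largest $r-1$\\
\hline
2&0.250&0.430&6.88&1.40&15.5\,\%\\
4&0.095&0.096&10.5&1.11&5.1\,\%\\
6&0.050&0.042&17.1&1.05&2.6\,\%\\
8&0.030&0.023&25.7&1.03&1.5\,\%\\
\hline
\end{tabular}
\caption{The secondary line for $r=1$, from Eq.~(\ref{eq:deg}), and the bound (\ref{eq:bound}) at the same $x$. The last column gives the mass splitting $1/\cos\theta-1$ at which the channel closes.}
\label{tab}
\end{table}

\subsection{Positron Flux}

In the standard diffusion model \cite{BE}, the positron density per unit energy obeys
\begin{equation}
-D(E)\nabla^2n_{e^+}-\partial_E\big[\lambda(E)\,n_{e^+}\big]
=S\equiv\frac{\rho^2}{2m^2}\frac{{\rm d}(\sigma v)}{{\rm d}E}.
\end{equation}
Here $D$ is the diffusion coefficient, $\lambda$ is the energy loss rate, and $\rho$ is the dark matter density. The solution is
\begin{equation}
n_{e^+}(E)=\frac1{\lambda(E)}\int_E^\infty{\rm d}E'\,e^{\tau\nabla^2}S(E'),\qquad
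\tau=\int_E^{E'}\frac{D(E'')}{\lambda(E'')}\,{\rm d}E''.
\end{equation}
As $E'\to E$, the heat kernel tends to a delta function. Provided that $\rho$ is continuous at the Sun, where it has the value $\rho_0$, a line at the energy $E$ therefore produces a step
\begin{equation}\label{eq:step}
\delta\Phi(E)=\frac{\rho_0^2\,\sigma_nv}{8\pi m^2\lambda(E)}
\end{equation}
in the differential flux $\Phi=n_{e^+}/4\pi$. Positrons from decays in flight, including the decays of $e_2$, have continuous spectra and produce no steps. It follows that
\begin{equation}
H=\frac{\lambda(xm)}{x^2\lambda(m)}\,\frac{\delta\Phi(xm)}{\delta\Phi(m)}.
\end{equation}
For $\lambda\propto E^2$, {\it the quantity $H$ is the ratio of the two steps.} It does not depend on the halo profile, the local density, the diffusion coefficient, or a smooth background.

For $r=1$, the positions of the steps determine both parameters of the model,
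\begin{equation}
N+1=\frac{\pi}{2\arcsin\sqrt x},\qquad \frac1R=\frac{m\arcsin\sqrt x}{\sqrt x}.
\end{equation}
If $r$ is unknown, the first expression is an upper bound on $N+1$. For each of the finitely many remaining values of $N$, Eq.~(\ref{eq:line}) fixes $r$, and Eq.~(\ref{eq:Hlat}) then predicts $H$ with no free parameter.

The absolute signal is small. As an illustration, take $N=2$, $r=1$, $m=1$~TeV, $g_Y^2=0.13$, $\rho_0=0.3~{\rm GeV\,cm^{-3}}$, and $\lambda=10^{-16}(E/{\rm GeV})^2~{\rm GeV\,s^{-1}}$. The step at $250$~GeV is then $E^3\delta\Phi\simeq4\times10^{-3}~{\rm GeV^2\,m^{-2}\,s^{-1}\,sr^{-1}}$, about $2\times10^{-4}$ of the flux measured by AMS-02 \cite{AMS}. Detection at present sensitivities would thus require a large enhancement of the local annihilation rate.

\section{Modified Geometry and Boundary Conditions in the Continuum}\label{sec:cont}

The flat continuum model has $M_2=2rm\geq2m$ and hence no secondary line. However, a curved dimension can have $M_2<2m$. In this section, we show that it still cannot reproduce the strength of the lattice line.

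We call a continuous dimension {\it universal} if the gauge fields and the fermions of SM chirality have the same mode functions. Specifically, in the gauge $A_5=0$, we consider
\begin{align}\label{eq:cont}
\mathcal L={}&\int{\rm d}\nu(y)\left[-\tfrac14F_{\mu\nu}F^{\mu\nu}+\bar\psi\,{\rm i}\slashed D\psi\right]\nonumber\\
&+\int{\rm d}y\,\kappa(y)\left[\tfrac12(\partial_yA_\mu)^2+\bar\chi\,{\rm i}\slashed D\chi
+r\,(\bar\chi\,\partial_y\psi+{\rm h.c.})\right]
\end{align}
on an interval. The positive measure $\nu$ has unit mass, $\kappa$ is positive in the interior, and both are symmetric about the midpoint. Constant weights give the flat orbifold. Variable weights describe an arbitrary warp factor, with the fermion bulk mass that universality requires. Point masses of $\nu$ at the ends describe universal boundary kinetic terms.

The mode functions $f_n$ of $A_\mu$ and $\psi$ are orthonormal with respect to $\nu$, and $f_0=1$. Their equations of motion and boundary conditions are summarized by
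\begin{equation}\label{eq:weak}
\int\kappa f_n'\xi'\,{\rm d}y=m_n^2\int f_n\xi\,{\rm d}\nu
\end{equation}
for every normalizable $\xi$ with $\int\kappa\xi'^2{\rm d}y<\infty$. We assume that the spectrum is discrete and that $f_1$ is odd and bounded, as is automatic for regular weights. The orthonormal mode functions of $\chi$ are $h_n=-f_n'/m_n$, and again $M_n=rm_n$. As on the lattice, $B_1$ connects the zeroth mode to the first level only. Thus, Eqs.~(\ref{eq:master}) and (\ref{eq:primary}) apply, with
\begin{equation}
c_n=\int f_1^2f_n\,{\rm d}\nu,\qquad d_n=\int\kappa f_1h_1h_n\,{\rm d}y .
\end{equation}

First, we choose $\xi=f_1^2$ in Eq.~(\ref{eq:weak}) and obtain
\begin{equation}\label{eq:leibniz}
d_n=\frac1{2m\,m_n}\int\kappa\,(f_1^2)'f_n'\,{\rm d}y=\frac{m_n}{2m}\,c_n .
\end{equation}
Hence, $\Delta_n=0$ in every geometry, and a secondary line has the strength
\begin{equation}\label{eq:Hcont}
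H_{\rm cont}=c_n^2\,\frac{(1+r^2)^2x^2(2-x)}{(r^2-1+2x)^2}.
\end{equation}

Second, we bound $c_n$. Completeness and Eq.~(\ref{eq:weak}) with $\xi=f_1^3$ give the sum rule of Ref.~\cite{sumrule},
\begin{equation}
\sum_nc_n^2m_n^2=\int\kappa\,[(f_1^2)']^2{\rm d}y
=\frac43\int\kappa f_1'(f_1^3)'{\rm d}y
=\frac43m^2\!\int f_1^4\,{\rm d}\nu=\frac43m^2\sum_nc_n^2 .
\end{equation}
Since $c_0=1$ and $c_1=0$, it can be written as
\begin{equation}\label{eq:sr}
\sum_{n\geq2}c_n^2\,(3m_n^2-4m^2)=4m^2 .
\end{equation}
A model with a secondary line above $m/4$ already differs from every lattice model, by Eq.~(\ref{eq:line}). Suppose therefore that there is no such line, and let $1\leq r^2\leq2$. By Eq.~(\ref{eq:Hcont}), every open level with $c_n\neq0$ produces a line. Consequently, all levels $n\geq2$ with $c_n\neq0$ have $M_n^2\geq3m^2$, and so $m_n^2\geq3m^2/2$. All terms in Eq.~(\ref{eq:sr}) are then non-negative. For a line at $x$, we have $m_n^2=4m^2(1-x)/r^2$, and it follows that
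\begin{equation}\label{eq:cbound}
c_n^2\leq\frac{r^2}{3-3x-r^2}.
\end{equation}

Finally, we eliminate $r$. With $t=r^2-1$, Eqs.~(\ref{eq:Hcont}) and (\ref{eq:cbound}) give
\begin{equation}
H_{\rm cont}\leq\frac{2-x}{2-3x}\,(1+t)\Big(1+\frac t2\Big)^2\,
\frac{2-3x}{2-3x-t}\,\Big(\frac{2x}{2x+t}\Big)^2 .
\end{equation}
The last two factors are non-decreasing in $x$, so we may set $x=1/4$ in them. Thus,
\begin{equation}
H_{\rm cont}\leq\frac{2-x}{2-3x}\,\frac{V(t)}{W(t)},
\end{equation}
where $V=(1+t)(1+t/2)^2$ and $W=(1-4t/5)(1+2t)^2$. These polynomials satisfy
\begin{align}
W-V&=\tfrac1{20}\,t\,(24-9t-69t^2)\geq0&&\text{for }0\leq t\leq\tfrac12,\\
\tfrac52W-V&=\tfrac14\,(6+24t+3t^2-33t^3)\geq0&&\text{for }0\leq t\leq1 .
\end{align}
We have proved the following statement. {\it If a model of the form (\ref{eq:cont}) has $1\leq r^2\leq3/2$ and no secondary line above $m/4$, then each of its secondary lines obeys}
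\begin{equation}\label{eq:bound}
\boxed{\;H_{\rm cont}\leq\frac{2-x}{2-3x}\leq\frac75\;}
\end{equation}
{\it In the wider range $1\leq r^2\leq2$, it obeys $H_{\rm cont}\leq7/2$. By Eq.~(\ref{eq:lower}), no such model reproduces the flux of a lattice model with an open secondary line, whatever the values of $N$, $R$, and $r$ on the lattice.}

The bound (\ref{eq:bound}) is attained for every $0<x\leq1/4$. To see this, take $r=1$ and ${\rm d}\nu=\kappa\,{\rm d}y\propto\sin^\alpha y\,{\rm d}y$ on $[0,\pi]$, with $\alpha=2x/(1-2x)$. The modes are Gegenbauer polynomials in $\cos y$, and
\begin{equation}
f_1\propto\cos y,\quad m_1^2=1+\alpha,\qquad
f_2\propto\cos^2y-\frac1{2+\alpha},\quad m_2^2=2(2+\alpha).
\end{equation}
The secondary line lies at the chosen $x$. Since $f_1^2$ is a combination of $f_0$ and $f_2$, the sum in Eq.~(\ref{eq:sr}) has a single term, and $H_{\rm cont}=(2-x)/(2-3x)$.

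The gap between the two kinds of model has a simple origin. Equation~(\ref{eq:leibniz}) rests on the Leibniz rule, which fails for the lattice difference $(\nabla f)_\ell=f_{\ell-1}-f_\ell$. Writing $a_1$ for the vector $(a_{j1})$, we find from Eqs.~(\ref{eq:cd}), (\ref{eq:Delta}), and (\ref{eq:diff}) that
\begin{equation}
\Delta_n=\frac{M_f\sqrt{N+1}}{2m}\sum_\ell b_{\ell n}
\left[2a_{s(\ell)1}(\nabla a_1)_\ell-(\nabla a_1^2)_\ell\right].
\end{equation}
The bracket is precisely the violation of this rule. On the parity-symmetric lattice, all links contribute to $\Delta_2$ with the same sign. For $r=1$, this makes $\Delta_2$ of order $\sqrt x$, whereas the terms in the amplitude that survive in the continuum are of order $x$.

\section{Summary and Conclusions}\label{sec:sum}

We have constructed latticized universal dimensions with three chiral generations and exactly stable KK dark matter, for every odd number of sites from three upward. For $r<1/\cos\theta$, annihilation gives exactly two positron lines. The position and strength of the second are given by Eqs.~(\ref{eq:line}) and (\ref{eq:Hlat}). For the degenerate spectrum of Ref.~\cite{HO}, the two energies determine $N$ and $R$. This removes both the degeneracy with the continuum and the degeneracy between different lattices. The same formulas describe a pair of neutrino lines.

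The distinction from the continuum persists when the extra dimension is warped or has universal boundary kinetic terms. The step ratio is at least $9/2$ on the lattice, and at most $7/5$ in a continuum model with the same line energies and $r^2\leq3/2$.

These are tree-level results in the zero-velocity limit, and they apply when $x$ is large compared with $v^2$ and $m_Z^2/m^2$. The continuum bound does not cover non-universal models, in which fermions and gauge bosons have different mode functions. The lattice bound assumes one mirror fermion per non-central site. We have not analyzed the relic density or collider limits, and we do not claim that the steps are within reach of present experiments.

\appendix

\section{Orthogonality Relations and Lattice Sums}\label{app:sums}

The coefficients $a_{jn}$ and $b_{\ell n}$ form the discrete cosine and sine bases, so that
\begin{equation}
\sum_{j=0}^Na_{jn}a_{jn'}=\delta_{nn'},\qquad \sum_{\ell=1}^Nb_{\ell n}b_{\ell n'}=\delta_{nn'}.
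\end{equation}
The gauge boson and fermion spectra follow from the identity
\begin{equation}\label{eq:diff}
a_{\ell-1,n}-a_{\ell n}=2\sin(n\theta)\,b_{\ell n}.
\end{equation}
The double-angle formula gives $\sqrt{N+1}\,a_{j1}^2=a_{j0}+a_{j2}/\sqrt2$. Hence, $c_0=1$ and $c_2=1/\sqrt2$.

To find $d_2$, let $\varphi_\ell=2\ell\theta$. Then
\begin{equation}
a_{s(\ell)1}=\sqrt{\frac2{N+1}}\,(\cos\theta\cos\varphi_\ell\pm\sin\theta\sin\varphi_\ell),
\end{equation}
with the upper sign for $\ell\leq N/2$. This is also the sign of $\sin2\varphi_\ell$, so the two halves of the chain contribute equally. Using $\sin^2\varphi\sin2\varphi=\frac12\sin2\varphi-\frac14\sin4\varphi$, we obtain
\begin{equation}
d_2=\frac{2\sqrt2}{N+1}\left[\frac{\cos\theta}{2}\sum_{\ell=1}^N\sin^22\varphi_\ell
+\sin\theta\sum_{\ell=1}^{N/2}\Big(\sin2\varphi_\ell-\frac12\sin4\varphi_\ell\Big)\right].
\end{equation}
The first sum equals $(N+1)/2$ by the normalization of $b_{\ell2}$. For the second, we use
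\begin{equation}
\sum_{\ell=1}^{N/2}\sin\ell\omega=\frac{\cos(\omega/2)-\cos[(N+1)\omega/2]}{2\sin(\omega/2)},
\end{equation}
which equals $\frac12\cot\theta$ for $\omega=4\theta$ and $-\frac12\tan2\theta$ for $\omega=8\theta$. This proves Eq.~(\ref{eq:values}). Finally,
\begin{equation}
\eta=\frac4\pi\,\frac{\theta}{\tan\theta-\tan^3\theta}\geq\frac4\pi,
\end{equation}
since $0<\tan\theta<1$ and $\arctan z\geq z-z^3/3$ for $z\geq0$.

\section{Feynman Rules and Spin Sums}\label{app:spin}

By Eq.~(\ref{eq:vertex}), the vertex connecting $B_1$, $e_1$, and $e_n$ is ${\rm i}g\gamma^\mu[c_nP+d_n(1-P)]$. The $\slashed Q$ term of the propagator selects $c_n$ and the mass term selects $d_n$, which gives Eq.~(\ref{eq:amp}).

We choose the polarization vectors $\epsilon_i=(0,\hat{\mathbf e}_i)$, $i=1,2,3$, with $\hat{\mathbf e}_3=\hat{\mathbf z}$. They satisfy $\epsilon_i\cdot\epsilon_j=-\delta_{ij}$ and $\epsilon_i\cdot Q=E\delta_{i3}$. We use the identity
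\begin{equation}
\slashed a\slashed b\slashed c+\slashed c\slashed b\slashed a
=2\left[(a\cdot b)\slashed c+(b\cdot c)\slashed a-(a\cdot c)\slashed b\right]
\end{equation}
and the Dirac equation, which implies $\bar u\slashed QPv=\bar u\slashed pPv=\frac12M_n\,\bar uPv$. The amplitude becomes $\mathcal M_{ij}=2g^2T_{ij}/(M_1^2-Q^2)$, where
\begin{equation}
T_{ij}=\bar u\left[c_nE\,(\delta_{i3}\slashed\epsilon_j+\delta_{j3}\slashed\epsilon_i)-m\Delta_n\delta_{ij}\right]Pv .
\end{equation}
Since $\epsilon_3=k/E-p/m$ and $M_n=2m\sqrt{1-x}$, the non-zero components are
\begin{align}
T_{11}=T_{22}&=-m\Delta_n\,\bar uPv,\\
T_{33}&=-m\big(\Delta_n+2c_nx\sqrt{1-x}\big)\,\bar uPv,\\
T_{i3}=T_{3i}&=c_nmx\,\bar u\slashed\epsilon_iPv\qquad(i=1,2).
\end{align}
For $i=1,2$, the vector $\epsilon_i$ is orthogonal to both $q$ and $k$, and the traces give
\begin{equation}
\sum_{\rm spins}|\bar uPv|^2=\sum_{\rm spins}|\bar u\slashed\epsilon_iPv|^2=2\,q\cdot k=4m^2x .
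\end{equation}
Therefore,
\begin{equation}
\sum_{i,j,\rm spins}|T_{ij}|^2=4m^4x\left[2\Delta_n^2+\big(\Delta_n+2c_nx\sqrt{1-x}\big)^2+4c_n^2x^2\right].
\end{equation}
The two-body phase space is $x/8\pi$. Averaging over the nine initial polarizations, we have
\begin{equation}
\sigma_nv=\frac1{4m^2}\,\frac{x}{8\pi}\,\frac19\sum_{i,j,\rm spins}|\mathcal M_{ij}|^2,
\end{equation}
and inserting Eq.~(\ref{eq:den}) yields Eq.~(\ref{eq:master}).

\end{document}
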